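# Frequency multiplexing of Purcell-enhanced emitters without a crosstalk floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several emitters in one cavity can serve as parallel channels of a quantum network node. Their number is usually limited by keeping the optical lines far apart, a condition that Purcell broadening makes harder to meet. Here we show theoretically that this condition can be dropped. One short pulse excites all emitters, and a static passive filter followed by a time gate sorts the photons. For any set of distinct lines, the filter identifies the emitter without error, and its yield approaches the quantum optimum, which we determine exactly. Up to an edge correction, the yield of a cavity mode cannot exceed one quarter of the product of bandwidth and natural lifetime. A regular comb at cooperativity one reaches more than 64% of this value. With all cavity-mediated interactions included, the infidelity of remote entanglement vanishes linearly with the excitation probability. These results require one dark spin state. For emitters with lines in both spin states, such as the nitrogen-vacancy (NV) center, a recirculating variant also has no crosstalk floor, at a logarithmic cost in rate.

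---

A long quantum link is slow because each qubit must wait for a heralding signal before it can be used again. A node with several qubits can fill this time with further attempts [1]. Solid-state emitters are well suited to this task, since disorder gives each of them its own optical frequency.

Gokhale *et al.* recently placed about 15 NV centers in one diamond nanocavity and measured linewidths down to 19 MHz within a 10 GHz distribution [2]. Spectral addressing is also established for rare-earth ions [3,4], where consecutive attempts on two pairs have raised a remote entanglement rate by a factor of 1.9 [5]. These experiments rely on resolved lines. Theoretical studies likewise control crosstalk by making the detunings large [6,7]. At a fixed spacing, this leaves an error floor. For a long comb of lines with width $\Gamma$ and spacing $\delta$, any measurement of photon frequency alone names the wrong emitter with probability at least

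$$
1-\frac{\tanh x}{x}\simeq\frac{\pi^2\Gamma^2}{12\,\delta^2},\qquad x=\frac{\pi\Gamma}{2\delta} \tag{1}
$$

(Supplementary Note 2). The channel count at error $\varepsilon$ therefore falls as $\sqrt\varepsilon$. Exciting the lines one at a time instead requires pulses longer than about $1/\delta$, during which the emitter already decays.

Here we remove this floor. We construct an optimal zero-error photon sorter and use it to find the multiplexing capacity of a cavity mode within a factor of 1.55. We then prove that sorting gives remote entanglement of arbitrarily high fidelity at a fixed channel count, although the emitters interact through the cavity. The work is analytical and reports no new measurements or simulations.

## Unambiguous sorting of overlapping lines

Consider $N$ emitters in a broadband cavity (see Methods). Emitter $k$ has frequency $\omega_k$ and decays into the cavity at rate $c_k=C_k\gamma$, where $C_k$ is its cooperativity and $\gamma$ the natural decay rate. Its linewidth is $\Gamma_k=\gamma+c_k$. When excited alone, it emits with probability $\beta_k=c_k/\Gamma_k$ into the wave packet

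$$
u_k(t)=\sqrt{\Gamma_k}\,e^{-\lambda_kt}\quad(t\ge0),\qquad \lambda_k=\Gamma_k/2+i\omega_k .
$$

We assume only that the $\lambda_k$ are distinct. Two emitters may even share a frequency if their Purcell factors differ.

The wave packets are linearly independent and can therefore be discriminated unambiguously [8]. Such a measurement identifies photon $j$ with probability $p_j$ and never gives a wrong answer. We call $Q=\sum_j\beta_jp_j$ its *yield*. It counts the number of ideal, perfectly collected emitters that the node is worth.

A filter with delay $T$ can act on the part of the wave packet that lies ahead of its output time. With the delay subtracted, its port $j$ maps a signal $f$ to $\int_0^Th_j(s)f(t+s)\,ds$. For $t\ge0$, the input $u_k$ emerges as

$$
H_j(\lambda_k)\,u_k(t),\qquad H_j(\lambda)=\int_0^T h_j(s)e^{-\lambda s}ds .
$$

If $H_j$ vanishes at every $\lambda_k$ with $k\ne j$, a gate that opens at $t=0$ passes photon $j$ alone. The filter is passive if $\sum_j|H_j(i\omega)|^2\le1$. Canceling exponentials in this way is the principle of annihilating filters [9], and related time-gated methods appear in complex-frequency spectroscopy [10]. We find that such a filter is as good as any quantum measurement.

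To state the optimum, let $L_j(\omega)=(\Gamma_j/2\pi)/|\lambda_j-i\omega|^2$ be the line shapes. For a probability vector $\mu$, put $L_\mu=\sum_k\mu_kL_k$ and define

$$
d_j=\prod_{k\ne j}\frac{|\lambda_j-\lambda_k|^2}{|\lambda_j+\bar\lambda_k|^2},\qquad
D_j(\mu)=\int L_j\ln\frac{L_j}{L_\mu}\,d\omega .
$$

The largest yield of any unambiguous measurement is

$$
Q^*=\max_\mu\;\exp\sum_j\mu_j\big[D_j(\mu)+\ln(\beta_jd_j)\big]. \tag{2}
$$

Passive filters with finite delay and exactly zero crosstalk come arbitrarily close to $Q^*$ (Supplementary Note 1). The term $\sum_j\mu_jD_j$ is the mutual information between emitter and photon frequency. Equation (2) thus has the form of a classical channel capacity with input costs [11]. The products $d_j$ are those of Carleson interpolation [12].

## Multiplexing capacity of a cavity mode

Suppose that all lines lie in a band of angular width $W$. Let $\mathcal B=W/(2\pi\gamma)$ be the product of bandwidth and natural lifetime. For any number of emitters, line positions and Purcell factors,

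$$
Q^*\le\frac{\mathcal B}{4}\,\exp\sqrt{\frac{32\,\Gamma_{\max}}{\pi W}} . \tag{3}
$$

The exponential is an edge correction that tends to one for a wide band. Time–bandwidth limits are familiar from ensemble memories [13]. Here the factor $1/4$ is the maximum of $C/(1+C)^2$: Purcell enhancement brightens each channel but also widens it. The bound is largest at $C=1$, which for NV centers means a Purcell factor of about 33.

A regular comb of equal emitters comes close to this limit. Its sorter consists of an unbalanced splitter, $N$ delay lines and a Fourier interferometer [14]. With $y=2\pi\Gamma/\delta$, every channel has

$$
p\ge\frac{y}{e^y-1}. \tag{4}
$$

Choosing $C=1$ and $y\simeq1.59$ gives $Q\ge0.647\,\mathcal B/4$. The lines are then 3.9 linewidths apart, where Eq. (1) gives an error of 5%. Measuring frequency alone would require a spacing of 29 linewidths for an error of $10^{-3}$.

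Regular spacing affects only the constant. For equal emitters at $C=1$ with independent random frequencies, a suitable $N$ gives a mean yield of at least $0.23\,\mathcal B/4$ when $W\gg\gamma$ (Supplementary Note 2).

The bandwidth and lifetime measured in Ref. [2] give $\mathcal B=121$. A comb of 96 emitters spaced by 104 MHz fits in this band and has $Q\ge19.5$. For comparison, 15 emitters with the mean Purcell factor of 21 simulated in Ref. [2] have a yield of at most 5.8, even if crosstalk is ignored.

## Remote entanglement with all emitters at once

We combine the sorter with single-click heralding [15]. Each spin is prepared in $\sqrt{1-\alpha}\,|0\rangle+\sqrt\alpha\,|1\rangle$, where $|0\rangle$ is dark. One broadband $\pi$ pulse excites every emitter that is in $|1\rangle$. Port $j$ of each of two equal nodes is sent to a midpoint beam splitter with efficiency $\eta$. A click then heralds $(|10\rangle\pm|01\rangle)/\sqrt2$ on pair $j$.

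Emitters that are excited together exchange photons through the cavity, so their light is not a sum of the $u_k$. However, this requires at least two bright spins in one node and is suppressed by a further power of $\alpha$. The heralding rate per attempt $P$ and the fidelity $F$ obey

$$
P\ge2\alpha\eta Q\,(1-\sqrt z)^2,\qquad
F\ge(1-\alpha)\Big[1-\frac{z}{(1-\sqrt z)^2}\Big] \tag{5}
$$

whenever $z<1$. Here $z$ measures the interaction error. For $N\alpha\le1/2$, and to all orders in the interaction,

$$
z\le\alpha X+K\,N\alpha^2X',\qquad X'=\frac1Q\sum_{k<l}\frac{\gamma^2}{\gamma^2+(\omega_k-\omega_l)^2}. \tag{6}
$$

The constant $K$ depends only on the largest cooperativity, and $X$ is known in closed form (Supplementary Notes 3 and 4).

The infidelity $\varepsilon=1-F$ is therefore at most $\alpha(1+X)$ to leading order, for arbitrarily overlapping lines. In the high-fidelity limit,

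$$
P\ge\frac{Q}{1+X}\,2\eta\varepsilon\,[1-o(1)],
$$

where $2\eta\varepsilon$ is the single-click rate of one ideal pair. Conversely, no midpoint measurement whose infidelity vanishes with $\alpha$ can exceed $2\alpha\eta Q^*$ at leading order.

The 96-line comb has $X\le0.14$ and thus matches more than 17 ideal pairs in this limit. Along a comb of fixed spacing, $X$ and $X'$ stay bounded as $N$ grows. Taking $\alpha=1/(2N)$ then gives a rate of order $\eta$ at an infidelity of order $1/N$.

The two nodes need not be equal. Modulators after the sorters can shift paired channels to a common frequency and attenuate them to a common envelope. Equation (5) then holds with $Q$ equal to the summed weight of these envelopes.

## Emitters without a dark state

The scheme above requires $|0\rangle$ to be dark across the whole band. An NV center does not meet this condition over 10 GHz, because its $m_s=0$ and $m_s=\pm1$ transitions lie within several GHz of each other [16]. The numbers above therefore describe dark-state emitters with NV parameters. We now allow each spin state any finite set of spin-conserving lines.

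Let line $a$ have cavity decay rate $c_a$, remaining decay rate $\gamma_a$ and *bare* complex frequency $\lambda_a^0=\gamma_a/2+i\omega_a$. We take the $\lambda_a^0$ to be distinct. A symmetric cavity reflects weak light with amplitude

$$
r=\frac{Y}{1+Y},\qquad Y(\omega)=\sum_a\frac{c_a/2}{\lambda_a^0-i\omega},
$$

where the sum covers the lines present in the given spin configuration. The function $Y$ is additive over emitters, whereas $r$ is not.

Additivity can be restored optically. We feed the reflected pulse back through a delay loop and add an identical weak pulse on every round trip. After $m$ reflections, the output is proportional to

$$
r+r^2+\dots+r^m=Y(1-r^m). \tag{7}
$$

Since $Y$ is bounded and $\mathrm{Re}\,Y\ge0$, we have $|r|\le r_0<1$ for all frequencies and configurations. Up to an exponentially small error, the emitters thus respond independently and with their natural linewidths. A sorter built for the $\lambda_a^0$ separates them.

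All spins start in equal superpositions. A click at the dark output of the midpoint beam splitter then heralds a singlet, as in state carving [17]. For any fixed device, in linear response and as $\varepsilon\to0$,

$$
P\ge[1-o(1)]\;\eta\varepsilon\,\frac{\ln(1/r_0)}{\ln(1/\varepsilon)}\sum_a\frac{c_a^2\,p_a}{4\gamma_a\,c_{\max}}, \tag{8}
$$

where $c_{\max}$ is the largest sum of the $c_a$ on one emitter (Supplementary Note 5). Every line contributes, and no floor remains. The prefactor is much smaller than with a dark state, and the loop is assumed lossless.

## Conclusions

Frequency multiplexing in a common cavity does not require resolved lines. A passive filter and a time gate reach the optimal zero-error yield. The number of channels is then set by the product of bandwidth and lifetime and does not shrink as the target error is lowered. For multiplexing within a fixed band, a cooperativity near one is the appropriate design goal.

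Several limits remain. We have not closed the factor of 1.55 between Eq. (3) and the comb. The constant $K$ is not optimized, so the quoted gains apply in the limit of small $\alpha$. The model omits spectral diffusion, dephasing, spin flips and dark counts. Each of these adds its own error, and the narrowest line in Ref. [2] is still 6 MHz above the lifetime limit. Finally, we treat only the generation of a Bell pair, whose later use requires addressing the heralded spin.

## Methods

### Emitter–cavity model

The cavity is much broader than the band of emitters and is eliminated in the Markov approximation [18]. Let $\sigma_k$ take emitter $k$ from its excited state to $|1\rangle$. The field $b(t)$ describes the cavity output, and $f_k(t)$ describes all other decay of emitter $k$. With vacuum inputs, the joint state obeys

$$
d\psi=\Big[-\Big(\sum_k\lambda_k\sigma_k^\dagger\sigma_k+V\Big)dt+\sum_k\sigma_k\,dA_k^\dagger\Big]\psi , \tag{9}
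$$

$$
dA_k^\dagger=\big(\sqrt{c_k}\,b^\dagger(t)+\sqrt\gamma\,f_k^\dagger(t)\big)dt,\qquad
V=\sum_{k\ne l}J_{kl}\,\sigma_k^\dagger\sigma_l,\qquad J_{kl}=\tfrac12\sqrt{c_kc_l}.
$$

This evolution preserves norms. The excitation pulse is instantaneous, and the optical phases are known and stable.

### Figures of merit

$P$ is the mean number of heralding clicks per attempt. $F$ is the fidelity of the pair named by a click, averaged over clicks, with all other spins and photons traced out. Collection, transmission and detection losses are contained in $\eta$.

### Parameters

From Ref. [2] we take $1/\gamma=12.1$ ns and $W/2\pi=10$ GHz. The cavity there is about 200 GHz wide. A Debye–Waller factor of 0.03 relates the cooperativity to the Purcell factor by $C=0.03F_{\rm P}$. The bound of 5.8 follows from the concavity of $C/(1+C)$.

## Supplementary Note 1: Optimal sorting

### Construction

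Fix $\mu$. The polynomial $\sum_k\mu_k\Gamma_k\prod_{l\ne k}|i\omega-\lambda_l|^2$ is positive for real $\omega$ and has degree $2N-2$. It therefore equals $|q(i\omega)|^2$ for a polynomial $q$ of degree $N-1$ whose zeros lie in $\mathrm{Re}\,\lambda<0$. Define

$$
H_j(\lambda)=\sqrt{\mu_j\Gamma_j}\;\frac{\prod_{k\ne j}(\lambda-\lambda_k)}{q(\lambda)} .
$$

These functions have the required zeros. They also satisfy $|H_j(i\omega)|^2=\mu_jL_j/L_\mu$, which sums to one. The construction is an instance of Nevanlinna–Pick interpolation [12].

The function $q(\lambda)/\prod_{k\ne j}(\lambda+\bar\lambda_k)$ has no zeros or poles in the closed right half-plane, including infinity. On the imaginary axis, its squared modulus is $\Gamma_jL_\mu/L_j$. Since $L_j$ is the Poisson kernel at $\lambda_j$, the Poisson formula for the logarithm of this modulus gives

$$
|q(\lambda_j)|^2=\Gamma_j\,e^{-D_j}\prod_{k\ne j}|\lambda_j+\bar\lambda_k|^2 . \tag{S1}
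$$

Hence

$$
p_j=|H_j(\lambda_j)|^2=\mu_j\,d_j\,e^{D_j}. \tag{S2}
$$

Let $I(\mu)$ be the exponent in Eq. (2), with maximum $I^*$. It is smooth on the simplex, and $\partial I/\partial\mu_j=D_j+\ln(\beta_jd_j)-1$. At a maximizer, therefore,

$$
\beta_jd_je^{D_j}\le e^{I^*}, \tag{S3}
$$

with equality whenever $\mu_j>0$. Equation (S2) then gives $Q=e^{I^*}$.

### Finite delay

By continuity, we may take all $\mu_j>0$ at an arbitrarily small cost in yield. Each kernel $h_j$ consists of a delta function and exponentially decaying terms. Truncating it at $T$ changes $H_j$ by an exponentially small amount, uniformly for $\mathrm{Re}\,\lambda\ge0$.

The matrix $H_j(\lambda_k)$ thus stays close to an invertible diagonal matrix. Mixing the output ports by a constant matrix close to the identity restores the exact zeros. An attenuation close to one restores passivity. The yield converges as $T\to\infty$.

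### Optimality

Let $\{E_j\}$ be an unambiguous measurement. Positivity and $\langle u_k|E_j|u_k\rangle=0$ imply $E_ju_k=0$ for $k\ne j$. For any $f=\sum_j\xi_ju_j$, it follows that

$$
\sum_jp_j|\xi_j|^2=\sum_j\langle f|E_j|f\rangle\le\|f\|^2 .
$$

Take the maximizing $\mu$, and let $f$ have the Laplace transform $q(-s)/\prod_k(s+\lambda_k)$. By Plancherel's theorem, $\|f\|^2=\int L_\mu\,d\omega=1$. The residues and Eq. (S1) give $|\xi_j|^2=e^{-D_j}/d_j$, which is at least $\beta_je^{-I^*}$ by Eq. (S3). Thus $\sum_j\beta_jp_j\le e^{I^*}$, which proves Eq. (2).

## Supplementary Note 2: Capacity

### Upper bound

For any probability density $\varrho$, positivity of the relative entropy gives $\sum_j\mu_jD_j\le\sum_j\mu_j\int L_j\ln(L_j/\varrho)$. Center the band at zero. Let $\varrho=1/(W+4a)$ for $|\omega|\le W/2+a$, and multiply this value by $a^2/(|\omega|-W/2)^2$ outside that interval.

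Using $|\omega|-W/2\le|\omega-\omega_j|$ and $L_j\le\Gamma_j/[2\pi(\omega-\omega_j)^2]$, we find

$$
-\int L_j\ln\varrho\le\ln(W+4a)+\frac{2\Gamma_j}{\pi a}.
$$

The entropy of a Lorentzian is $-\int L_j\ln L_j=\ln(2\pi\Gamma_j)$, and $d_j\le1$. Therefore

$$
Q^*\le\max_j\frac{\beta_j}{2\pi\Gamma_j}\,(W+4a)\,e^{2\Gamma_j/\pi a}.
$$

Equation (3) follows from $\beta_j/\Gamma_j\le1/(4\gamma)$ and the choice $a=\sqrt{W\Gamma_{\max}/2\pi}$.

### Regular comb

Let $\omega_k=k\delta$ and $\tau=2\pi/(N\delta)$. Take

$$
H_j(\lambda)=\frac1{\sqrt N}\sum_{n=0}^{N-1}a_n\,e^{(i\omega_j-\lambda)n\tau},\qquad a_n=a_0e^{\Gamma n\tau/2},\qquad\sum_na_n^2=1 .
$$

Orthogonality of the Fourier matrix gives $\sum_j|H_j(i\omega)|^2=1$ and $H_j(\lambda_k)=\sqrt N\,a_0\,\delta_{jk}$. Hence $p=N(e^{y/N}-1)/(e^y-1)$, which implies Eq. (4).

The band holds at least $W/\delta$ lines, so

$$
Q\ge\frac{\beta W}{2\pi\Gamma}\,\frac{y^2}{e^y-1}.
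$$

The last factor has the maximum $0.6476$ at $y\simeq1.594$.

### Random lines

Take equal emitters with independent frequencies whose probability density is at most $1/W$, with $W>\pi\Gamma$. For uniform $\mu$, Eq. (S2) reads

$$
p_j=d_j\exp\Big[-\int L_j\ln\Big(1+\sum_{k\ne j}\frac{L_k}{L_j}\Big)d\omega\Big].
$$

Fix $\omega_j$ and put $y=2\pi\Gamma(N-1)/(W-\pi\Gamma)$. Each factor of $d_j$ equals $1-\Gamma^2/[\Gamma^2+(\omega_k-\omega_j)^2]$ and has mean at least $1-\pi\Gamma/W$. Thus $\mathbb E\,d_j\ge e^{-y/2}$.

Now reweight the distribution by $d_j$. The other frequencies remain independent, with densities at most $1/(W-\pi\Gamma)$. The mean of $\sum_{k\ne j}L_k(\omega)$ is then at most $y/(2\pi\Gamma)$. Applying Jensen's inequality to the exponential and to the logarithm gives

$$
\mathbb E\,p_j\ge\exp\Big[-\frac y2-\int L_j\ln\Big(1+\frac{y}{2\pi\Gamma L_j}\Big)d\omega\Big]
=\exp\Big[-\frac y2-2\,\mathrm{arsinh}\frac{\sqrt y}2\Big].
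$$

The integral follows from $\int L_j\ln[(\omega-\omega_j)^2+a^2]\,d\omega=2\ln(a+\Gamma/2)$. At $y=1$ the bound exceeds 0.23, and $N\simeq W/(2\pi\Gamma)$.

### Floor for frequency measurements

Consider an infinite comb and put $v=\pi\omega/\delta$. Summing the Lorentzians gives the probability that a photon at $\omega$ came from line zero:

$$
\frac{L_0}{\sum_nL_n}=\frac{2x}{\sinh2x}\,\frac{\sinh^2x+\sin^2v}{x^2+v^2}\le\frac{\tanh x}{x}.
$$

The inequality uses $\sin^2v\le v^2$ and $\sinh^2x\ge x^2$. This proves Eq. (1).

## Supplementary Note 3: Rate and fidelity

### Achievability

The set $S$ of bright emitters in a node has probability $\pi_S=\alpha^{|S|}(1-\alpha)^{N-|S|}$. Let $\Psi_S$ be the final state of all fields under Eq. (9). The node ends in $\Xi=\sum_S\sqrt{\pi_S}\,|S\rangle\Psi_S$. Define

$$
R_S(t)=b(t)\Psi_S-\sum_{k\in S}\sqrt{\beta_k}\,u_k(t)\,\Psi_{S\setminus k},\qquad
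z=\frac1{\alpha Q}\sum_S\pi_S\|R_S\|^2 ,
$$

where norms of time-dependent vectors include the time integral.

Write $\Xi=\sqrt{1-\alpha}\,|0\rangle_j\Xi_j+\sqrt\alpha\,|1\rangle_j\Xi_j'$. Both $\Xi_j$ and $\Xi_j'$ are normalized, and $\Xi_j$ is the state of the node without emitter $j$. The gated field $a_j(t)$ of port $j$ acts as

$$
a_j\Xi=\sqrt\alpha\,w_j\,|1\rangle_j\Xi_j+e_j,\qquad w_j=\sqrt{\beta_j}\,H_j(\lambda_j)\,u_j .
$$

Here $\sum_j\|w_j\|^2=Q$, and passivity gives $\sum_j\|e_j\|^2\le\alpha Qz$.

Drop the index $j$ on the fields. Let $e^0$ and $e^1$ be the spin components of $e$, and put $\varphi=\sqrt\alpha\,w\,\Xi_j+e^1$. A click applies $\sqrt{\eta/2}\,(a^A\pm a^B)$. The mean click number in the channel is $\eta n_j$, with $n_j=\|a^A\Xi^A\|^2+\|a^B\Xi^B\|^2$.

The component of $(a^A\pm a^B)\,\Xi^A\Xi^B$ along the heralded Bell state is

$$
\sqrt{\tfrac{1-\alpha}2}\,\big(\varphi^A\Xi_j^B+\Xi_j^A\varphi^B\big)\pm\sqrt{\tfrac\alpha2}\,\big(e^{0A}\,\Xi_j'^B+\Xi_j'^A\,e^{0B}\big).
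$$

Summing its squared norm over both signs cancels the cross term. We drop the second square and apply the parallelogram identity to the first. The click weight in the Bell state is then at least

$$
\eta(1-\alpha)\Big[\|\varphi^A\|^2+\|\varphi^B\|^2-\tfrac12\big\|e^{1A}\Xi_j^B-\Xi_j^Ae^{1B}\big\|^2\Big]
\ge\eta(1-\alpha)\big[n_j-\|e^A\|^2-\|e^B\|^2\big].
$$

The triangle inequality gives $\sum_jn_j\ge2\alpha Q(1-\sqrt z)^2$. Summing over channels proves Eq. (5).

The proof uses only passivity and the equality $w_j^A=w_j^B$. It therefore covers unequal nodes matched by modulators, with $z$ averaged over the two nodes.

### Converse

Fix $N$ and let $\alpha\to0$. Configurations with two or more bright spins contribute $O(\alpha^2)$ to $P$. An outcome triggered by vacuum, or by a lone emitter outside the named pair, leaves that pair in $|00\rangle$ at leading order. If $F\to1$, such outcomes must have probability $o(\alpha)$.

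Restrict the measurement to the span of one node's $u_k$, and group its outcomes by the emitter named in that node. Every limit point of these operators is then an unambiguous measurement. By Eq. (2), each node contributes at most $\alpha\eta Q^*+o(\alpha)$.

## Supplementary Note 4: Cavity-mediated interactions

Without $V$, Eq. (9) is solved by

$$
\Phi_S(t)=\prod_{k\in S}\Big(e^{-\lambda_kt}\sigma_k^\dagger+\int_0^te^{-\lambda_kt'}dA_k^\dagger(t')\Big)|\mathrm{vac}\rangle .
$$

Each factor creates a normalized one-particle state. Put $\chi_S=\Psi_S-\Phi_S(\infty)$, which vanishes for $|S|\le1$. Commuting $b(t)$ through the product gives

$$
R_S=b\,\chi_S-\sum_{k\in S}\sqrt{\beta_k}\,u_k\,\chi_{S\setminus k}.
$$

For $|S|=M$, the state $\chi_S$ contains $M$ photons, so

$$
\|R_S\|\le\sqrt M\,\|\chi_S\|+\sum_{k\in S}\|\chi_{S\setminus k}\| . \tag{S4}
$$

Pairs therefore contribute at most $\alpha X$ to $z$, with $X=(2/Q)\sum_{k<l}\|\chi_{kl}\|^2$.

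### Two emitters

Write $J=J_{kl}$ and $\zeta=\bar\lambda_k+\lambda_l$. The interaction acts only after the first emission. Summed over the time and channel of that emission, the remaining excitation has the density matrix

$$
\rho=\frac1{\Gamma_k+\Gamma_l}\begin{pmatrix}\Gamma_l&2J\\2J&\Gamma_k\end{pmatrix}.
$$

Its amplitude decays under $\Lambda=\Lambda_0+J\sigma_x$, where $\Lambda_0=\mathrm{diag}(\lambda_k,\lambda_l)$ and $\sigma_x$ is the Pauli matrix. Let $\mathcal U$ and $\mathcal U_0$ map it to the emitted photon under $\Lambda$ and $\Lambda_0$. Then $\|\chi_{kl}\|^2=\mathrm{Tr}\,\rho E$, with $E=(\mathcal U-\mathcal U_0)^\dagger(\mathcal U-\mathcal U_0)$.

We have $\mathcal U^\dagger\mathcal U=1$. The matrix $\mathcal U_0^\dagger\mathcal U_0$ has unit diagonal and $kl$ entry $2J/\zeta$. The mixed product is

$$
\mathcal U^\dagger\mathcal U_0=\int_0^\infty e^{-\Lambda^\dagger s}(\Lambda+\Lambda^\dagger)e^{-\Lambda_0s}ds=1+Z,\qquad \Lambda^\dagger Z+Z\Lambda_0=J\sigma_x .
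$$

Solving gives $Z_{ll}=-J^2/(\Gamma_l\zeta-J^2)$ and $Z_{kl}=J\Gamma_l/(\Gamma_l\zeta-J^2)$. The other two entries follow by exchanging $k$ and $l$. Hence

$$
\|\chi_{kl}\|^2=\frac{2J^2}{\Gamma_k+\Gamma_l}\,\mathrm{Re}\left[\frac{\Gamma_l-2J^2/\zeta}{\Gamma_k\zeta-J^2}+\frac{\Gamma_k-2J^2/\zeta}{\Gamma_l\zeta-J^2}\right].
$$

For equal emitters with detuning $\Delta$, put $\theta=1-\beta^2/4$. Then

$$
\|\chi_{kl}\|^2=\frac{\beta^2\Gamma^2}2\Big[\frac2{\Gamma^2+\Delta^2}-\frac\theta{\theta^2\Gamma^2+\Delta^2}\Big]\le\frac{\beta^2}2\,\frac{(1+\beta^2/4)\,\Gamma^2}{\Gamma^2+\Delta^2}.
$$

Summing over a comb gives

$$
X\le\frac{\beta(1+\beta^2/4)}{2p}\Big(\frac y2\coth\frac y2-1\Big),
$$

which is below 0.14 for $\beta=1/2$ and $y\simeq1.59$.

### Any number of emitters

Below, $K$ denotes constants that depend only on $\max_kC_k$. Put $g_{kl}=\gamma/\sqrt{\gamma^2+(\omega_k-\omega_l)^2}$. Let $\chi^{(1)}(t)$ be the correction to $\Phi_S(t)$ of first order in $V$, and let $U$ be the exact propagator. Duhamel's formula gives the identity

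$$
\chi_S=\chi^{(1)}(\infty)-\int_0^\infty U(\infty,t)\,V\chi^{(1)}(t)\,dt . \tag{S5}
$$

The vector $\chi^{(1)}$ is a sum over ordered pairs $(k,l)$ in $S$. Each term is a two-particle state $\phi_{kl}(t)$ multiplied by the $M-2$ remaining factors of $\Phi_S$.

In $\phi_{kl}$, emitter $k$ emits at time $t_1$ with amplitude $\sqrt{\Gamma_k}\,e^{-(\lambda_k+\lambda_l)t_1}$ and is then re-excited by $l$. A time $s$ later, its excited amplitude carries the further factor

$$
G(s)=-J_{kl}\int_0^se^{-\lambda_ls'}e^{-\lambda_k(s-s')}ds' .
$$

Bounding the integral directly, or evaluating it, gives

$$
|G(s)|\le J_{kl}\,e^{-\gamma s/2}\min\Big(s,\frac2{|\omega_k-\omega_l|}\Big)\le Kg_{kl}\,e^{-\gamma s/3}.
$$

The second photon is emitted at rate $\Gamma_k|G|^2$. Integration over the emission times yields $\|\phi_{kl}(t)\|\le Kg_{kl}$ and $\|\sigma_k\phi_{kl}(t)\|\le Kg_{kl}e^{-\gamma t/3}$.

A normalized creation operator increases the norm of an $n$-particle state by at most a factor $\sqrt{n+1}$. Each remaining emitter has excited amplitude at most $e^{-\gamma t/2}$. With $g_S=\sum_{k<l\in S}g_{kl}$, it follows for every $n\in S$ that

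$$
\|\chi^{(1)}(t)\|\le K\sqrt{M!}\,g_S,\qquad\|\sigma_n\chi^{(1)}(t)\|\le K\sqrt{M!}\,g_S\,e^{-\gamma t/3}.
$$

Also $\|V\psi\|\le K\gamma M\sum_n\|\sigma_n\psi\|$ for any state $\psi$. Since $U$ preserves norms, Eq. (S5) gives $\|\chi_S\|\le KM^2\sqrt{M!}\,g_S$. Equation (S4) and the Cauchy–Schwarz inequality then give

$$
\|R_S\|^2\le KM^7M!\sum_{k<l\in S}g_{kl}^2 .
$$

A given pair lies in at most $N^{M-2}/(M-2)!$ sets of size $M$, each with probability at most $\alpha^M$. Therefore

$$
\sum_{|S|\ge3}\pi_S\|R_S\|^2\le K\alpha^2\sum_{k<l}g_{kl}^2\sum_{M\ge3}M^9(N\alpha)^{M-2}.
$$

For $N\alpha\le1/2$, the last sum is at most a constant times $N\alpha$. This proves Eq. (6).

## Supplementary Note 5: Recirculation

We use linear response, so all fields are coherent states for a given spin configuration. Each line has its own loss channel. The cavity and loop are lossless, and the loop delay separates successive passes. The two nodes are equal. Constants in this note may depend on the device, but not on $m$ or on the pulse strength.

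Each injected pulse has a flat spectral amplitude $\sqrt\nu$. On pass $n$, the incident amplitude is $\sqrt\nu\,(1+r+\dots+r^{n-1})$. The transmitted amplitude, which also drives the emitters, is $\sqrt\nu\,(1-r^n)$. Line $a$, if present, scatters the amplitude

$$
\sqrt{\nu\gamma_ac_a/2}\;\frac{1-r^n}{\lambda_a^0-i\omega}
$$

into its loss channel. Without the term $r^n$, this corresponds to $\nu c_a/2$ photons per pass.

The final reflection is $\sqrt\nu\,Y(1-r^m)$. The sorter maps the part $\sqrt\nu\,Y$ to $\nu c_a^2p_a/(4\gamma_a)$ photons in port $a$ if line $a$ is present, and to none otherwise. The remainder has norm at most $\sqrt\nu\,r_0^m\|Y\|$.

Apart from this remainder, the dark output receives light only when the two spins that own line $a$ differ. This has probability $1/2$, and the two cases have opposite amplitudes, whatever the other spins are. Hence

$$
P=\eta\nu\sum_a\frac{c_a^2p_a}{16\gamma_a}\,\big[1+O(r_0^m)\big].
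$$

The heralded singlet loses coherence through the outgoing fields. Compare two configurations of one node that differ only in spin $j$, with coherent amplitudes $A$ and $A'$. The logarithm of their overlap is $-\tfrac12\|A-A'\|^2+i\,\mathrm{Im}\langle A,A'\rangle$.

If the terms $r^n$ and the final reflection are omitted, the amplitudes differ only in the loss channels of emitter $j$. The logarithm is then $-m\nu\sum_{a\in j}c_a/4$. The final reflection adds $O(\nu)$. The terms containing $r^n$ decay geometrically with $n$, because $|r|\le r_0$ and $r$ is square integrable, so they also add $O(\nu)$ in total. For $n=1$, the phase integral is a finite principal value.

Multiplying the overlaps of the two nodes gives a singlet infidelity of at most $m\nu c_{\max}/4+O(\nu)$. Restoring the remainder with the triangle inequality gives

$$
\sqrt{1-F}\le\sqrt{m\nu c_{\max}/4+O(\nu)}+O(r_0^m).
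$$

Choose $m=\lceil\ln(1/\varepsilon)/\ln(1/r_0)\rceil$ and $\nu=[1-o(1)]\,4\varepsilon/(mc_{\max})$. Then $1-F\le\varepsilon$ for small $\varepsilon$, and Eq. (8) follows.
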